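\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\HD}{\mathrm{Homeo}_{\,Dehn\,k,\,nw}(\A)}
\newcommand{\HI}{\mathrm{Homeo}_{\,0,\,nw,\rho}(\A)}

\title[Thresholds for annular diffusion]{Thresholds for Annular Diffusion:\\ a proof by counting crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Capi\'nski, Gr\"oger, Passeggi and Tal showed that, for two families of annular lifts of non-wandering torus homeomorphisms, one orbit covering an explicit vertical distance forces unbounded diffusion. We obtain the same thresholds, for both families, from a single lemma whose proof uses only Carath\'eodory's prime ends and intersection numbers modulo two. No rotation theory of invariant continua is needed.
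\end{abstract}

\maketitle

\section{Introduction}

Diffusion and chaos concern infinitely many iterates of a map, while a computation sees only finitely many. To establish them for a given system one needs a theorem that turns a finite piece of orbit into an asymptotic conclusion, with constants that can be read from the formula of the map.

Passeggi and Tal \cite{PT} found criteria of this kind for annular chaos, and Passeggi and Pir\'an \cite{PP} have since removed the need to locate periodic points. For diffusion in the class of a Dehn twist, an explicit criterion goes back to \cite{AZTG}. Capi\'nski, Gr\"oger, Passeggi and Tal \cite{CGPT} gave thresholds in terms of the vertical size of one step of the map, both in that class and in the class of the identity, and based computer-assisted proofs on them. This article gives a simpler proof of their two general results, Theorems~1 and~2 of \cite{CGPT}. Their study of particular families is not revisited.

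\subsection{Theoretical results}

Let $\A=(\R/\Z)\times\R$, and write $y(z)$ for the second coordinate, or \emph{height}, of $z$. We consider two families of homeomorphisms of $\A$.
\begin{enumerate}
\item $\HD$, $k\ge1$: the lifts of non-wandering homeomorphisms of $\T^2$ homotopic to $(x,y)\mapsto(x+ky,y)$.
\item $\HI$, $\rho\ge1$: the lifts of non-wandering homeomorphisms of $\T^2$ homotopic to the identity that have two fixed points in $\A$ with \emph{rotational difference} $\rho$. This means that a lift to $\R^2$ moves them horizontally by integers that differ by $\rho$.
\end{enumerate}
Such a map $f$ has \emph{bounded diffusion} if the numbers $y(f^m(z))-y(z)$, for $z\in\A$ and $m\ge0$, are bounded. Otherwise it has \emph{unbounded diffusion}, which is \emph{total} if they are bounded neither above nor below. It has \emph{zero vertical drift} if $\phi=y\circ f-y$, seen as a function on $\T^2$, has zero mean for some invariant probability measure of full support, such as area. It has \emph{rotational chaos} if some power has a rotational horseshoe, that is, a topological horseshoe whose symbols record different numbers of turns around $\A$. Finally,
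\[
N(f)=\sup_{z\in\A}\,\bigl(y(f(z))-y(z)\bigr).
\]

\begin{mainthm}\label{t.one}
Let $f\in\HD$. If
\[
|y(f^m(z))-y(z)|\ge\min\{3N(f)+2,\ N(f)+4\}
\]
for some $z\in\A$ and $m\in\Z$, then $f$ has unbounded diffusion. If $f$ also has zero vertical drift, then the diffusion is total and $f$ has rotational chaos.
\end{mainthm}

In the class of the identity, the two fixed points take the place of the twist.

\begin{mainthm}\label{t.two}
Let $f\in\HI$. Put $M_1=6N(f)+2$, $M_2=4N(f)+2$, and $M_i=2N(f)+2$ for $i\ge3$. If
\[
|y(f^m(z))-y(z)|\ge M_\rho
\]
for some $z\in\A$ and $m\in\Z$, then $f$ has unbounded diffusion, and the rotation set of the torus map has non-empty interior. If $f$ also has zero vertical drift, then the diffusion is total and $f$ has rotational chaos.
\end{mainthm}

\begin{remark}\label{r.hyp}
The last sentence of each theorem corrects the wording in the introduction of \cite{CGPT}. There the drift may be taken for any absolutely continuous invariant measure, and in Theorem~1 a fixed point may replace zero drift. Both variants are false, as we show in Section~\ref{s.example}. The case proved in \cite[Proposition~3.1]{CGPT} is that of Lebesgue measure, which our statements include.
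\end{remark}

\subsection{Comparison with earlier arguments}

The proof in \cite{CGPT} bounds the height of an invariant circloid. It needs to know that the circloid has a single rotation number \cite{Ko,PT}, shared by the prime ends on its two sides, and that it is disjoint from its vertical translates. In the class of the identity it also uses \cite[Theorem~5.1]{GKT} and \cite[Proposition~4.9]{PT}. Total diffusion is deduced from the solutions of Boyland's conjecture in \cite{AZTG,LT1}.

We use none of these results. We keep from \cite{CGPT} the plan of trapping orbits between translates of an invariant set and testing that set with a segment. But our set is an open neighborhood of the lower end, and we look at its boundary only from below. The boundary is allowed to meet its translates and to contain the fixed points. A count of crossings (Lemma~\ref{l.main}) covers all these configurations at once.

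The count is prepared by Lemma~\ref{l.shadow}, which adapts the maximal cross-cut lemma of Koropecki, Le~Calvez and Nassiri \cite{KLN}, following its proof in \cite{KLT}, to an arc that may meet its image. The closest precedents for Lemma~\ref{l.main} are the estimates for circloids in \cite{PT,PP}, for part~(a), and \cite[Lemma~3.3]{CGPT}, which treats disjoint boundaries, for part~(b).

Once diffusion is unbounded, a few lines of ergodic theory make it total. For the interior of the rotation set and for the horseshoe we quote \cite{Da} and \cite{LT2}, as \cite{CGPT} does. We claim no simplification of those two theorems, and they play no part in the thresholds.

\section{Previous results}

We write $X+m$ for the translate by $(m,0)$ of a set, path or map in the plane, and $T$ for the translation by $(0,1)$ of $\A$ or $\R^2$. A map $f$ in either family commutes with $T$, and its lifts $F$ to $\R^2$ satisfy
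\begin{equation}\label{e.twist}
T^{-j}F^nT^j=F^n+njk,
\end{equation}
with $k=0$ in the class of the identity. We call a subset of $\A$ \emph{inessential} if every loop in it is contractible in $\A$. Recall that a non-wandering surface homeomorphism has a dense set of recurrent points, and that its powers are non-wandering.

Two compact paths $\alpha,\beta$ in the plane, neither passing through an endpoint of the other, have an intersection number $\alpha\cdot\beta\in\Z/2\Z$. It is symmetric and additive under concatenation. It vanishes if the paths are disjoint or both closed, and it can be computed in any topological chart containing $\alpha\cap\beta$.

A \emph{lower domain} is an open set $U\subset\A$, bounded above, such that $U\cup\{-\infty\}$ is an open disk in the sphere $\A\cup\{\pm\infty\}$. The Riemann map of this disk identifies the preimage $\tilde U\subset\R^2$ with the open lower half-plane, commuting with $z\mapsto z+1$. We use two classical facts of Carath\'eodory's theory (see \cite[\S17]{Mi}, \cite[Chapter~2]{Po}).
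\begin{itemize}
\item A path in $\tilde U$ that converges to a point of $\partial\tilde U$ converges, in the half-plane, to a point of the boundary line $\R$, its \emph{prime end}. Paths converging to different points of $\partial\tilde U$ have different prime ends.
\item If a homeomorphism $g$ of $\A$ is isotopic to the identity and $g(U)=U$, then each lift $G$ extends to a homeomorphism of the closed half-plane. It acts on $\R$ by an increasing map $\hat G$ commuting with $\xi\mapsto\xi+1$.
\end{itemize}
Let $\rot(G,U)$ be the translation number of $\hat G$. Note that $|\rot(G,U)|\le1$ as soon as $|\hat G(\xi)-\xi|\le1$ for one $\xi$.

A \emph{chord} of $U$ is a path, not necessarily simple, with endpoints in $\partial\tilde U$ and all other points in $\tilde U$. Let $P$ be a chord with prime ends $\xi_0,\xi_1$, whose endpoints do not differ by $(\pm1,0)$. Then $|\xi_1-\xi_0|\neq1$, and
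\begin{equation}\label{e.chord}
P\cdot(P+1)=0\iff|\xi_1-\xi_0|<1,
\end{equation}
because two chords of a half-plane cross an odd number of times exactly when their endpoints interlace.

The thresholds require nothing else. The next three results serve only to draw consequences from unbounded diffusion. An \emph{$\varepsilon$-chain} for $F$ is a sequence $z_0,\dots,z_l$, $l\ge1$, in which each $z_{i+1}$ is at distance less than $\varepsilon$ from $F(z_i)$.

\begin{thm}[Franks' lemma {\cite[Proposition~1.3]{Fr}}; for this form see {\cite[\S3]{YX}}]\label{t.franks}
If an orientation-preserving homeomorphism $F$ of $\R^2$ has closed $\varepsilon$-chains for all $\varepsilon>0$, then $\inf_z\|F(z)-z\|=0$.
\end{thm}

\begin{thm}[\cite{MZ,Da}]\label{t.davalos}
Let $F:\R^2\to\R^2$ lift a torus homeomorphism homotopic to the identity. Its rotation set is compact and convex. If this set is a non-degenerate segment in $\R\times\{0\}$, then $y\circ F^m-y$ is bounded uniformly in $m$.
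\end{thm}

\begin{thm}[Le Calvez--Tal {\cite[Proposition~D]{LT2}}]\label{t.lct}
Let $f$ be a homeomorphism of $\A$, isotopic to the identity, having two fixed points with non-zero rotational difference. If the forward orbit of every neighborhood of either end meets every neighborhood of the other, then $f$ has rotational chaos.
\end{thm}

The statement in \cite{LT2} says ``topological horseshoe''. We quote it in the rotational form in which \cite{CGPT,PP} use it; compare \cite[Proposition~2]{AT}.

\section{Proof of the theoretical results}

We first reduce the last sentence of each theorem to unbounded diffusion.

\begin{prop}\label{p.drift}
If a map $f$ in either family has unbounded diffusion and zero vertical drift, then the diffusion is total and $f$ has rotational chaos.
\end{prop}

\begin{proof}
We use the standard argument with the supremum of Birkhoff sums. Suppose that $\psi=\sup_{m\ge0}(y\circ f^m-y)$, a non-negative Borel function on $\T^2$, is bounded by $C$. We have $\psi\ge\phi+\psi\circ f$. The two sides have the same integral, so they agree almost everywhere. Hence, for each $m\ge0$,
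\[
y\circ f^m-y=\psi-\psi\circ f^m\ge-C
\]
almost everywhere. By continuity and full support, $y\circ f^m-y\ge-C$ everywhere, so the diffusion is bounded, a contradiction. The same argument applies to $-y$. Thus the diffusion is total.

Since $f$ commutes with $T$, the ends are related as in Theorem~\ref{t.lct}. It remains to find a fixed point $p$ in the Dehn case, for then $p$ and $T(p)$ have rotational difference $k$. We follow Franks' approach to the Poincar\'e--Birkhoff theorem.

Fix $\varepsilon>0$, $o\in\A$ and a lift $F$. The torus is compact and connected and the torus map is non-wandering, so any two of its points are joined by an $\varepsilon$-chain of uniformly bounded length. Attach such chains to both ends of orbit segments that rise or fall far enough. This gives $\varepsilon$-chains in $\A$ from $o$ to $T^a(o)$ and from $o$ to $T^{-b}(o)$, with $a,b>0$. Concatenating their translates, we can go from $o$ to any $T^{jab}(o)$ and back. In particular there is a closed chain at $o$, say of length $l$, whose lift for $F$ makes $m$ turns. By \eqref{e.twist}, its image under $T^{jab}$ makes $m+jabkl$ turns, which can have either sign. Going there, repeating that chain many times and returning, we obtain closed chains at $o$ that turn in either direction. A suitable concatenation makes zero turns, and so lifts to a closed $\varepsilon$-chain for $F$. As $\|F(z)-z\|$ is a proper function on $\A$, Theorem~\ref{t.franks} gives a fixed point.
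\end{proof}

Now suppose that $f$, in either family, has \emph{bounded} diffusion. Write $N=N(f)$; then $N\ge0$. We set up what both thresholds have in common.

First, as observed in \cite{CGPT}, $f$ is non-wandering on $\A$. A bounded open set $O\neq\emptyset$ contains a point that is recurrent on the torus. Its orbit is bounded, so it visits some $T^i(O)$ twice. Hence $O$ meets one of its forward images.

Next we use Birkhoff's construction. The set $U_0=\bigcup_{m\in\Z}f^m(\{y<0\})$ is open, connected, invariant and bounded above. Let $K$ be the component of $\A\setminus U_0$ containing a neighborhood of the upper end, and let $U=\A\setminus K$. Both $U$ and $K$ are connected, so $U$ is an invariant lower domain. From $U_0\subset T(U_0)$ we get $U\subset T(U)$. Put
\[
L_1=\min_K y,\qquad L_2=\sup_U y,
\]
and fix $z_*\in K$ of height $L_1$. Every orbit lies in one of the invariant sets $T^{i+1}(U)\setminus T^i(U)$, on which $L_1+i\le y<L_2+i+1$. Therefore
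\begin{equation}\label{e.trap}
|y(f^m(z))-y(z)|<L_2-L_1+1\qquad(z\in\A,\ m\in\Z).
\end{equation}
Our task is to bound $L_2-L_1$.

\subsection{Diffusion in the class of a Dehn twist}

\begin{thm}\label{t.dehn}
Let $f\in\HD$ have bounded diffusion. If $n,j$ are positive integers with $njk\ge3$, then $L_2-L_1\le nN+j$.
\end{thm}

We need three lemmas, which will also serve for Theorem~\ref{t.two}. In the first two, $g$ is any non-wandering homeomorphism of $\A$ isotopic to the identity, $U$ is any invariant lower domain, and $\sigma\subset\A$ is a simple arc from a point $w\notin U$ to a point of $U$.

A \emph{cross-cut} is an open simple arc in $U$ with two distinct endpoints in $\partial U$. All components of $\sigma\cap U$ but the last are cross-cuts. A cross-cut $d$ divides $U$ into two components, and we call the bounded one its \emph{shadow} $D(d)$.

\begin{lemma}\label{l.shadow}
There is a component $c$ of $\sigma\cap U$ such that neither $c$ nor $g(c)$ is contained in the shadow of a cross-cut lying on $\sigma$ or on $g(\sigma)$.
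\end{lemma}

\begin{proof}
Write $c\prec d$ for $c\subset D(d)$. When $c$ is a cross-cut this implies $D(c)\subset D(d)$, since $U\setminus D(d)$ is connected, unbounded and misses $c$. So $\prec$ is a strict partial order, preserved by $g$. We want a component $c$ that precedes no cross-cut on $g^{-1}(\sigma)$, $\sigma$ or $g(\sigma)$.

A path in $U$ from the lower end to a component $c$ meets only finitely many components of $\sigma\cap U$, and meets all those that $c$ precedes. Hence every component is maximal in $\sigma\cap U$ or precedes a maximal one. Distinct maximal cross-cuts are disjoint and incomparable, so they have disjoint shadows.

If the lemma fails, each maximal component precedes $g^{\pm1}(c')$ for some maximal cross-cut $c'$. We obtain maximal cross-cuts $c_0,c_1,\dots$ and signs $e_i=\pm1$ with $c_i\prec g^{e_i}(c_{i+1})$. Opposite consecutive signs would give $c_i\prec c_{i+2}$, so all signs agree. Replacing $g$ by $g^{-1}$ if necessary, we have $g^i(c_0)\prec c_i$ for all $i\ge1$.

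Since $g$ is non-wandering, $g^i(D(c_0))\subset D(c_i)$ meets $D(c_0)$ for some $i\ge1$, and then $c_i=c_0$. So $g^i$ maps $c_0\cup D(c_0)$, which is closed in $U$, into $D(c_0)$. The non-empty open set $D(c_0)\setminus g^i(c_0\cup D(c_0))$ is then wandering for $g^i$, a contradiction.
\end{proof}

\begin{lemma}\label{l.main}
Assume that $\sigma\cup g(\sigma)$ is inessential.
\begin{enumerate}
\item[(a)] If a lift $G$ of $g$ fixes the lifts of $w$, then $|\rot(G,U)|\le1$.
\item[(b)] If $U'\supset U$ is an invariant lower domain and $w\notin U'$, then every lift $G$ of $g$ satisfies $|\rot(G,U')-\rot(G,U)|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $c$ from Lemma~\ref{l.shadow}. Lift $\sigma$ to the plane, keeping the names $\sigma$, $c$, $w$. Let $u\in\partial\tilde U$ be the endpoint of $c$ on the side of $w$, and let $\xi$ be the prime end of $c$ there. By hypothesis, for each lift $G$ the arc $G(\sigma)$ meets at most one translate $\sigma+m$. Call $G$ \emph{admissible} if $G(\sigma)$ meets neither $\sigma+1$ nor $\sigma-1$. In that case $X=\sigma\cup G(\sigma)$ is disjoint from $X\pm1$.

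Let $G$ be admissible. Choose a chord $P$ of $U$ from $u$ to $G(u)$ that starts along $c$ and finishes along $G(c)$. Its prime ends are $\xi$ and $\hat G(\xi)$. Let $s$ be a subarc of $\sigma$, possibly a point, joining $u$ to some $u'\notin\tilde U$. The pieces $s$, $P$, $G(s)$ form a path $Q$ from $u'$ to $G(u')$. We claim that
\begin{equation}\label{e.count}
Q\cdot(Q+1)=P\cdot(P+1).
\end{equation}

The endpoints of the three pieces lie in $X\setminus\tilde U$, which misses $Q\pm1$. So the left side expands into nine well-defined terms. One is $P\cdot(P+1)$, and four vanish because $X$ misses $X+1$. The other four are $P\cdot t$, with $t=s\pm1$ or $t=G(s)\pm1$. Such an arc $t$ has its endpoints outside $\tilde U$, so it meets $P$ only within finitely many lifted cross-cuts $d\subset t$. Each $d$ misses $c\cup G(c)$ and divides $\tilde U$ into two sides, one of which is a lifted shadow. By Lemma~\ref{l.shadow}, both $c$ and $G(c)$ lie on the other side. Thus $P$ starts and finishes on the same side of $d$, and $P\cdot d=0$. This proves \eqref{e.count}.

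Since $X$ misses $X\pm1$, we may apply \eqref{e.chord} to any chord with endpoints in $X$.

\smallskip
(a) Here $G(\sigma)$ meets $\sigma$ at $w$, so $G$ is admissible. Take $u'=w$. Then $Q$ is closed, so both sides of \eqref{e.count} vanish. By \eqref{e.chord}, $|\hat G(\xi)-\xi|<1$, as required.

\smallskip
(b) The difference to be bounded does not depend on the lift. We choose an admissible $G$ with $|\hat G(\xi)-\xi|<1$, as follows. Let $G_0$ be the lift with $0\le\hat G_0(\xi)-\xi<1$, and take $G=G_0$ if it is admissible. If it is not, $G_0(\sigma)$ meets one of $\sigma\pm1$ and no other translate. Then $G_0(u)\ne u$, so $\hat G_0(\xi)\ne\xi$, and $G=G_0-1$ has both properties.

Going along $\sigma$ from $u$ towards $w$, let $u'$ be the first point outside $\tilde U'$; possibly $u'=u$. Then $Q$ is a chord of $U'$, and $G$ carries its first prime end to its second. By \eqref{e.chord} in $U$, both sides of \eqref{e.count} vanish. By \eqref{e.chord} in $U'$, the prime ends of $Q$ are less than $1$ apart. So $\rot(G,U)$ and $\rot(G,U')$ both lie in $[-1,1]$.
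\end{proof}

We return to the map $f$ with bounded diffusion and its domain $U$. The third lemma supplies the arc.

\begin{lemma}\label{l.segment}
If $n\ge1$, $w\notin U$ and $y(w)+nN<L_2$, then there is a simple arc $\sigma$ from $w$ to a point of $U$ such that $\sigma\cup f^n(\sigma)$ is inessential.
\end{lemma}

\begin{proof}
Let $\ell$ be a proper path that runs in $U$ from the lower end to a point higher than $y(w)+nN$, and then vertically to the upper end. Let $\sigma_0$ be the vertical segment, possibly a point, from $w$ down to the first point of $\overline U$. The compact set $\sigma_0\cup f^n(\sigma_0)$ misses $U$ and has heights at most $y(w)+nN$, so it misses $\ell$. Move the lower endpoint of $\sigma_0$ slightly into $U$ to get a straight segment $\sigma$ from $w$. Then $\sigma\cup f^n(\sigma)$ still misses $\ell$, whereas every non-contractible loop meets $\ell$.
\end{proof}

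\begin{proof}[Proof of Theorem~\ref{t.dehn}]
Suppose that $L_2-L_1>nN+j$. The point $w=T^j(z_*)$ lies outside $U'=T^j(U)\supset U$, and $y(w)+nN<L_2$. Lemmas~\ref{l.segment} and~\ref{l.main}(b), with $g=f^n$, give $|\rot(F^n,U')-\rot(F^n,U)|\le2$. By \eqref{e.twist} this difference is $njk\ge3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.one}]
If the diffusion is bounded, take $(n,j)=(3,1)$ and $(1,3)$ in Theorem~\ref{t.dehn}. By \eqref{e.trap}, all vertical displacements are smaller in absolute value than both $3N+2$ and $N+4$, contrary to the hypothesis. Proposition~\ref{p.drift} gives the rest.
\end{proof}

\subsection{Rotation sets with non-empty interior}

\begin{thm}\label{t.id}
Let $f\in\HI$ have bounded diffusion. If $n$ is a positive integer with $n\rho\ge3$, then $L_2-L_1\le2nN+1$.
\end{thm}

\begin{proof}
Let $p$ be a fixed point with height in $I=(L_1+nN,\,L_2-nN)$, and let $G$ be the lift of $f^n$ fixing the lifts of $p$. We claim that $|\rot(G,U)|\le1$. If $p\notin U$, this follows from Lemmas~\ref{l.segment} and~\ref{l.main}(a).

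If $p\in U$, let $s$ be the vertical segment from a lift of $p$ up to the first point of $\partial\tilde U$, and let $\xi$ be its prime end. Then $s$ and $G^{-1}(s)$ form a chord with prime ends $\xi$ and $\hat G^{-1}(\xi)$. Its heights are at least $y(p)-nN>L_1$, so it misses the lifts of the vertical ray below $z_*$. That ray lies in $U$ and converges to $z_*\in\partial U$. Its lifts therefore cut the half-plane into strips, each bordering $\R$ along an interval of length one. The chord stays in one strip, so $|\hat G^{-1}(\xi)-\xi|\le1$. This proves the claim.

If $L_2-L_1>2nN+1$, then $I$ is longer than $1$, and each of the two given fixed points has a vertical integer translate with height in $I$. These translates still have rotational difference $\rho$. The corresponding lifts of $f^n$ differ by $n\rho$, so the claim gives $n\rho\le2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.two}]
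If the diffusion is bounded, take $n=\lceil3/\rho\rceil$ in Theorem~\ref{t.id}. By \eqref{e.trap}, all vertical displacements are smaller in absolute value than $2nN+2=M_\rho$, contrary to the hypothesis. So the diffusion is unbounded. The rotation set of a suitable lift contains $(0,0)$ and $(\rho,0)$. By Theorem~\ref{t.davalos} it is convex and is not a segment, so it has non-empty interior. Proposition~\ref{p.drift} gives the rest.
\end{proof}

\subsection{On the drift hypothesis}\label{s.example}

We justify Remark~\ref{r.hyp}. Given integers $k\ge0$ and $\rho\ge1$, take continuous functions $h,v:\R\to\R$, both vanishing near $0$, with
\[
h(y+1)=h(y)+k,\quad h(\tfrac12)=\rho,\qquad v(x+1)=v(x)\ge0,\quad v(\tfrac12)=1.
\]
The map $f(x,y)=\bigl(x+h(y),\,y+v(x+h(y))\bigr)$ lifts an area-preserving torus homeomorphism. It fixes $(0,0)$ and $(0,\frac12)$, with rotational difference $\rho$. So it belongs to the first family if $k\ge1$, and to the second if $k=0$. It is the identity on a small disk around $(0,0)$, and normalized area on that disk is an absolutely continuous invariant measure for which $\phi$ has zero mean. The orbit $f^m(\frac12,0)=(\frac12,m)$ passes every threshold.

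However, no point ever moves down, so the diffusion is not total. For the same reason, the height is constant along every recurrent orbit in $\A$. On the closure of these orbits $f$ agrees with $(x,y)\mapsto(x+h(y),y)$, which rotates each horizontal circle. Hence $f$ has zero entropy on every compact invariant subset of $\A$, and has no horseshoe.

\begin{thebibliography}{99}

\bibitem{AT} S.~Addas-Zanata and F.~A. Tal, \emph{Mather's regions of instability for annulus diffeomorphisms}, arXiv:2112.13102.

\bibitem{AZTG} S.~Addas-Zanata, F.~A. Tal and B.~A. Garcia, \emph{Dynamics of homeomorphisms of the torus homotopic to Dehn twists}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 409--422.

\bibitem{CGPT} M.~J. Capi\'nski, M.~Gr\"oger, A.~Passeggi and F.~A. Tal, \emph{Conditions implying annular chaos: quantitative results and computer-assisted proofs}, arXiv:2506.06608.

\bibitem{Da} P.~D\'avalos, \emph{On annular maps of the torus and sublinear diffusion}, J. Inst. Math. Jussieu \textbf{17} (2018), 913--978.

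\bibitem{Fr} J.~Franks, \emph{Generalizations of the Poincar\'e--Birkhoff theorem}, Ann. of Math. \textbf{128} (1988), 139--151.

\bibitem{GKT} N.~Guelman, A.~Koropecki and F.~A. Tal, \emph{A characterization of annularity for area-preserving toral homeomorphisms}, Math. Z. \textbf{276} (2014), 673--689.

\bibitem{Ko} A.~Koropecki, \emph{Realizing rotation numbers on annular continua}, Math. Z. \textbf{285} (2017), 549--564.

\bibitem{KLN} A.~Koropecki, P.~Le~Calvez and M.~Nassiri, \emph{Prime ends rotation numbers and periodic points}, Duke Math. J. \textbf{164} (2015), 403--472.

\bibitem{KLT} A.~Koropecki, P.~Le~Calvez and F.~A. Tal, \emph{A triple boundary lemma for surface homeomorphisms}, Proc. Amer. Math. Soc. \textbf{147} (2019), 681--686.

\bibitem{LT1} P.~Le~Calvez and F.~A. Tal, \emph{Forcing theory for transverse trajectories of surface homeomorphisms}, Invent. Math. \textbf{212} (2018), 619--729.

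\bibitem{LT2} P.~Le~Calvez and F.~A. Tal, \emph{Topological horseshoes for surface homeomorphisms}, Duke Math. J. \textbf{171} (2022), 2519--2626.

\bibitem{Mi} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{MZ} M.~Misiurewicz and K.~Ziemian, \emph{Rotation sets for maps of tori}, J. London Math. Soc. \textbf{40} (1989), 490--506.

\bibitem{PP} A.~Passeggi and F.~Pir\'an, \emph{Annular chaos for non-wandering homeomorphisms}, arXiv:2605.28708.

\bibitem{PT} A.~Passeggi and F.~A. Tal, \emph{Conditions implying annular chaos}, arXiv:2305.02963 (numbering as quoted in \cite{CGPT}).

\bibitem{Po} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{YX} P.~Yu and Z.~Xia, \emph{A fixed point theorem for twist maps}, arXiv:2106.06374.

\end{thebibliography}

\end{document}
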